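\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\N}{\mathfrak N}
\newcommand{\D}{\mathfrak D}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\backslash}
\renewcommand{\phi}{\varphi}
\newcommand{\smx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

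\title{Exact averages of central $L$-values of Hilbert modular forms by Rankin's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the exact formula of Feigon and Whitehouse for averages of central Rankin--Selberg $L$-values over Hilbert newforms of large level. The average is read off from the $q$-expansion of a single holomorphic form. No period formula, quaternion algebra or trace formula is used. The same expansion gives their subconvexity bound, uniformly in the CM field.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Let $F$ be a totally real field of degree $n$, and let $E/F$ be a CM extension with quadratic character $\eta$. For a tuple $\bk=(k_v)_{v\mid\infty}$ of positive integers, write $\F(\N,2\bk)$ for the set of cuspidal representations of $\PGL(2,\A_F)$ generated by holomorphic newforms of level $\N$ and weight $2\bk$. Let $\Omega$ be a character of $\A_F^\times E^\times\bs\A_E^\times$ and $\sigma_\Omega$ its automorphic induction, so that $L(s,\pi_E\otimes\Omega)=L(s,\pi\times\sigma_\Omega)$. Write $c(\Omega)$ for the absolute norm of the conductor of $\Omega$, and $S(\Omega)$ for the set of primes of $F$ below that conductor. Our hypotheses are those of Feigon and Whitehouse \cite{FW}:
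\begin{itemize}
\item for $v\mid\infty$ we have $\Omega_v(z)=(z/\bar z)^{m_v}$ with $|m_v|<k_v$;
\item $\N$ is a product of distinct primes which are inert in $E$ and lie outside $S(\Omega)$;
\item the number of these primes is congruent to $n$ modulo $2$, that is, $\eta(\N)=(-1)^n$.
\end{itemize}
We give a new proof of their main theorem, whose basic case is the following.

\begin{theorem}\label{thmintro}
If some $k_v>1$ and $|\N|>d_{E/F}\,c(\Omega)$, then
\[
\frac{2^{n}}{|\N|}\binom{2\bk-2}{\bk+\bmm-1}\sum_{\pi\in\F(\N,2\bk)}\frac{L(1/2,\pi_E\otimes\Omega)}{L(1,\pi,Ad)}=4|\Delta_F|^{3/2}L^{S(\Omega)}(1,\eta).
\]
\end{theorem}

The full statement \cite[Theorem 6.1]{FW} allows a Hecke operator, parallel weight two, and level one. It is Theorem \ref{thmfull} below. Our range of levels contains that of \cite{FW}, where $c(\Omega)$ is raised to the class number of $F$.

In the last subsection, which is not needed for these formulas, we also recover \cite[Theorem 1.4]{FW} with a constant independent of $E$.

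\begin{theorem}\label{thmsub}
Put $D=d_{E/F}\,c(\Omega)$. For all $\pi\in\F(\N,2\bk)$ and $\eps>0$,
\[
L_{fin}(1/2,\pi\times\sigma_\Omega)\ll_{F,\bk,\eps}(|\N|D)^\eps\,(|\N|+D^{1/2}).
\]
\end{theorem}

\subsection{About the proof}

\subsubsection{Earlier proofs}

Feigon and Whitehouse transfer $\pi$ to a definite quaternion algebra. They write the central value as the square of a toric period, using the explicit form \cite{MW} of Waldspurger's theorem \cite{Wal}, and sum the periods with Jacquet's relative trace formula. The orbital integrals are then computed according to the splitting type of each prime and the ramification of $\Omega$, and are converted to spectral terms by the Plancherel formula.

The work closest to ours is that of Michel and Ramakrishnan \cite{MR}, who found the formula for $F=\Q$, prime level, odd discriminant and class group characters. We take from them the idea that the average is a Fourier coefficient of the kernel which represents the central value. They use the complete Fourier expansion of this kernel, computed in \cite[Chapter IV]{GZ}, \cite{Gro} and \cite{Hat}; see \cite{Zha} for such kernels over totally real fields. Nelson \cite{Nel} uses the expansion of \cite{GoZ} to treat twists by other cusp forms of squarefree level, over $\Q$ and in weight at least four. Holowinsky and Templier \cite{HT} obtain the subconvexity bound over $\Q$, for squarefree levels, from the Petersson and Voronoi formulas.

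\subsubsection{The argument over $\Q$}

Our point is that the expansion of the kernel need not be computed. Let $\theta$ be the theta series of $\Omega$, of level $D$, and let $\E$ be the Eisenstein series of weight one, level $D$ and character $\eta$ attached to the cusp $\infty$. The kernel is
\[
\Phi_N=\Tr^{ND}_N\,[\theta(z),\E(Nz)],
\]
where the Rankin--Cohen bracket has weight $2k$. The use of brackets in Rankin's method is due to Zagier \cite{Zag77}. We make three observations.
\begin{enumerate}
\item At an inert prime the Hecke operator kills both $\theta$ and $\E$. So $\Phi_N$ has no old part.
\item Each translate of $\E(Nz)$ occurring in the trace is a power series in $q^{N/D}$. So the coefficient of $q^a$ in $\Phi_N$, for $a<N/D$, involves only constant terms of $\E$. It has the form $A+\eta(N)B$, where $A$ is a coefficient of $\theta$, up to normalization, and $B$ is a sum over the cusps of level $D$ which is independent of $N$.
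\item For an auxiliary level of the \emph{opposite} parity all the central values vanish. This gives $B=\eta(N)A$, so the coefficient is $2A$.
\end{enumerate}
The third step replaces the local calculations at primes dividing $D$, so ramification of $E$ or $\Omega$, even above $2$, costs nothing. Root numbers are used in \cite{MR} to discard oldforms, but we have not seen them used to evaluate the main term in this way.

\subsection{About the paper}

Section \ref{notation} states the classical results that we use. Sections \ref{spectral} and \ref{geometric} compute a coefficient of the kernel in two ways, and Section \ref{main} compares the answers. The resulting identity holds for small levels too, with a finite remainder. We bound this remainder, but do not rederive its evaluation for unramified $\Omega$ in \cite[Theorem 6.5]{FW}.

\section{Notation}\label{notation}

Write $\cO$, $\fd_F$ and $\Delta_F$ for the integers, different and discriminant of $F$, and $\A$, $\A_f$ for its adeles and finite adeles. The norm of an ideal $\fa$ is $|\fa|$, and $q_\p=|\p|$. Let $d_{E/F}$ be the norm of the discriminant of $E/F$. The conductor $\D$ of $\sigma_\Omega$ is this discriminant times the relative norm of the conductor of $\Omega$, so $|\D|=d_{E/F}c(\Omega)$. Put $S=S(\Omega)$.

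We call $\N$ \emph{admissible} if it is a product of distinct inert primes not dividing $\D$, excluding $\N=\cO$ when $F=\Q$. No parity condition is imposed until Section \ref{main}.

The subscript $fin$ removes the gamma factors from a completed $L$-function, and a superscript removes the indicated Euler factors. For $v\mid\infty$ we have $L(1,\eta_v)=L(2,1_{F_v})=1/\pi$ and
\begin{equation}\label{gamma}
\frac{L(1/2,\pi_v\times\sigma_{\Omega,v})}{L(1,\pi_v,Ad)}=\frac{2\pi}{2k_v-1}\binom{2k_v-2}{k_v+m_v-1}^{-1}.
\end{equation}
Powers and binomial coefficients of tuples are products over $v\mid\infty$. Let $\lambda_\pi(\fa)$ and $\lambda_\Omega(\fa)$ be the Dirichlet coefficients of $L_{fin}(s,\pi)$ and $L_{fin}(s,\sigma_\Omega)$; they are real. For an integral ideal $\fa$ prime to $\N$ we shall compute
\[
M_\N(\fa)=\frac{2^{n}}{|\N|}\binom{2\bk-2}{\bk+\bmm-1}\sum_{\pi\in\F(\N,2\bk)}\frac{L(1/2,\pi\times\sigma_\Omega)}{L(1,\pi,Ad)}\lambda_\pi(\fa).
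\]

\subsection{Modular forms and measures}

Let $G=\GL(2)$, with center $Z$, upper triangular subgroup $B$ and unipotent subgroup $U$. Put $u(x)=\smx1x01$ and $a(y)=\smx y001$, and let $\rho$ denote right translation. Following \cite{Shi}, let $K_0(\fb)\subset G(\A_f)$ consist of the matrices $\smx abcd$ of unit determinant with $a,d\in\hat\cO$, $b\in\fd_F^{-1}\hat\cO$ and $c\in\fb\fd_F\hat\cO$. Put $K=K_0(\cO)=\prod K_\p$. On $K_0(\D)$ we have the character $\eta(k)=\prod_{\p\mid\D}\eta_\p(d_\p)$.

The Petersson product on $Z(\A)G(F)\bs G(\A)$ is taken with the measure $|y|^{-1}dx\,d^\times y\,dk$ in the coordinates $u(x)a(y)k$. Here $F\bs\A$, $K\cdot\SO(2)^n$ and each $\cO_\p^\times$ have volume one, and $d^\times y_v=dy_v/|y_v|$ for $v\mid\infty$.

A holomorphic form $\phi$ of weight $w$ has, for every $h\in G(\A_f)$, a $q$-expansion
\[
y^{-w/2}\phi(u(x)a(y)h)=\sum_{\xi=0\text{ or }\xi\gg0}A_\phi(\xi,h)\,e(\xi z),\qquad e(\xi z)=\prod_{v\mid\infty}e^{2\pi i\xi_vz_v},
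\]
where $\xi\in F$ and $z=x+iy$ lies in the product of $n$ upper half planes. If $\psi$ is the standard character of $F\bs\A$, then $A_\phi(\xi,u(x)h)=\psi(\xi x)A_\phi(\xi,h)$ for $x\in\A_f$. The term $\xi=1$ gives the Whittaker function $W_\phi$, which vanishes unless the determinant at infinity is totally positive. If $\phi$ is fixed by $a(\hat\cO^\times)$ and $y\in\A_f^\times$ generates $\fa$, put
\[
\lambda_\phi(\fa)=|\fa|^{1/2}A_\phi(1,a(y)).
\]

Let $t_\p=a(\varpi_\p^{-1})$, with $\varpi_\p$ a uniformizer at $\p$. A form fixed by $K_0(\N)$ is \emph{new} if its averages over $K_\p$ and over $t_\p K_\p t_\p^{-1}$ vanish for each $\p\mid\N$. By newform theory, the new holomorphic cusp forms of weight $2\bk$ and trivial central character have an orthogonal basis $\{\phi_\pi:\pi\in\F(\N,2\bk)\}$ with $\lambda_{\phi_\pi}=\lambda_\pi$. If $\phi$ is fixed by $K_\p$, with normalized Hecke eigenvalue $\lambda(\p)$ and central character $\omega$, then
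\begin{equation}\label{hecke}
\int_{K_\p}\rho(kt_\p^{-1})\phi\,dk=\omega(\varpi_\p)\int_{K_\p}\rho(kt_\p)\phi\,dk=\frac{q_\p^{1/2}\lambda(\p)}{q_\p+1}\,\phi.
\end{equation}

\subsection{Classical results}

Let $X(\Omega)$ be the set of idele class characters $\chi$ of $F$, unramified at all finite places, with $\Omega=\chi\circ N_{E/F}$. These satisfy $\chi^2=1$, and there are at most two of them. Put $X=X(\Omega)$ if all $k_v=1$, and $X=\emptyset$ otherwise. Set
\[
c_0=2^{-n}L_{fin}(0,\eta),\qquad \lambda_\chi(\fa)=\chi(\fa)|\fa|^{-1/2}\sum_{\fb\mid\fa}|\fb|.
\]
For the first fact see \cite[\S12]{JL}, \cite[\S3]{Shi} and \cite[Proposition 2.1]{DDP}.

\begin{fact}\label{facttheta}
{\rm (a)} The newform $\theta=\theta_\Omega$ of $\sigma_\Omega$ is holomorphic of weight $(2|m_v|+1)_v$. It transforms by $\eta$ under $Z(\A)$ and $K_0(\D)$, and $\lambda_\theta=\lambda_\Omega$. It is cuspidal unless $\Omega^2=1$. In that case $\bmm=0$, $\Omega=\chi\circ N_{E/F}$, and $\theta$ is the Eisenstein series attached to $(\chi,\chi\eta)$. Then each function $y\mapsto|y|^{-1/2}A_\theta(0,a(y)h)$ on $\A_f^\times$ is a linear combination of $\chi$ and $\chi\eta$, and
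\[
A_\theta(0,a(y))=c_0|y|^{1/2}\sum_{\chi'\in X(\Omega)}\chi'(y).
\]

{\rm (b)} The Eisenstein series $\cG$ of parallel weight two and level one has $\lambda_{\cG}(\fa)=|\fa|^{-1/2}\sum_{\fb\mid\fa}|\fb|$ and $A_{\cG}(0,a(y))=2^{-n}\zeta_F(-1)|y|$. It is holomorphic, except that for $F=\Q$ it has one further term, which is a constant function on $G(\A)$.
\end{fact}

The second fact is standard Rankin--Selberg theory \cite{Jac}.

\begin{fact}\label{factRS}
Let $\N$ be admissible and $\pi\in\F(\N,2\bk)$. Then
\begin{equation}\label{dirichlet}
L_{fin}(s,\pi\times\sigma_\Omega)=L_{fin}^{\N\D}(2s,\eta)\sum_{\fa}\lambda_\pi(\fa)\lambda_\Omega(\fa)|\fa|^{-s},
\end{equation}
and the sign in the functional equation is $(-1)^n\eta(\N)$. Moreover
\begin{equation}\label{norm}
(\phi_\pi,\phi_\pi)=\frac{2|\Delta_F|^{3/2}L_{fin}(1,\pi,Ad)}{\pi^n\prod_{\p\mid\N}(1+q_\p^{-1})}\prod_{v\mid\infty}\frac{\Gamma(2k_v)}{(4\pi)^{2k_v}}.
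\end{equation}
\end{fact}

We recall where the sign and the constant come from. The representation $\sigma_\Omega$ is self-dual with central character $\eta$. By the rules of \cite[\S3]{Tat}, the local sign is therefore $\eta_v(-1)$ wherever $\pi_v$ is unramified. It is $-1=-\eta_\p(-1)$ at $\p\mid\N$, and $1=-\eta_v(-1)$ at $v\mid\infty$.

Formula \eqref{norm} comes from integrating $|\phi_\pi|^2$ against the spherical Eisenstein series, whose constant term is
\[
|y|^s+|\Delta_F|^{1/2-2s}\frac{L(2s-1,1_F)}{L(2s,1_F)}|y|^{1-s},
\]
and taking the residue at $s=1$. The unramified local integrals are $\zeta_\p(s)L(s,\pi_\p,Ad)/\zeta_\p(2s)$. At $s=1$ the others are the invariant norms $\int|W_v(a(y))|^2d^\times y$. These equal $L(1,\pi_\p,Ad)$ for $\p\mid\N$ and $\Gamma(2k_v)(4\pi)^{-2k_v}$ for $v\mid\infty$.

Finally put $r_v=k_v-|m_v|-1$ and
\[
P(\alpha,\xi)=\prod_{v\mid\infty}\sum_{j=0}^{r_v}(-1)^j\binom{r_v}{j}\binom{r_v+2|m_v|}{j}\alpha_v^{r_v-j}\xi_v^{j}.
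\]
For smooth functions $\phi,\phi'$ on $G(\A)$ of weights $(2|m_v|+1)_v$ and $1$, define $[\phi,\phi']$ by substituting in $P$ the Maass raising operators at $v$, acting on $\phi$ for $\alpha_v$ and on $\phi'$ for $\xi_v$. This is the Rankin--Cohen bracket. It has weight $2\bk$, and it commutes with left translations and with $\rho(G(\A_f))$.

\begin{fact}[{\cite[\S5.2]{Zag08}}]\label{factRC}
On the product of upper half planes the bracket is unchanged if each raising operator $(2\pi i)^{-1}(\partial_{z_v}+w_v/2iy_v)$ is replaced by $(2\pi i)^{-1}\partial_{z_v}$. In particular it preserves holomorphy, and $[e(\alpha z),e(\xi z)]=P(\alpha,\xi)e((\alpha+\xi)z)$.
\end{fact}

\section{Spectral side}\label{spectral}

\subsection{The kernel}

Let $f_s$ be the function on $G(\A)$ of parallel weight one such that, for $k\in K$,
\[
f_s\left(\smx ab0d k\right)=\begin{cases}\eta(d)\,|a/d|^s\,\eta(k)&\text{if }k\in K_0(\D),\\0&\text{otherwise.}\end{cases}
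\]
Put $\E_s(g)=\sum_{\gamma\in B(F)\bs G(F)}f_s(\gamma g)$. Eisenstein series continue meromorphically and are regular on the unitary axis \cite{GJ}, so we may set $\E=\E_{1/2}$. This form is holomorphic, because the lowering operators kill $f_{1/2}$. Its constant term is $f_{1/2}+f'$, where the intertwined section $f'$ satisfies $f'(a(y)g)=\eta(y)|y|^{1/2}f'(g)$. We need to know nothing more about $f'$.

Let $\N$ be admissible and $t=\prod_{\p\mid\N}t_\p$. Let $\kappa$ run through representatives of $K/K_0(\D)$, chosen in $\prod_{\p\mid\D}K_\p$ and including $1$. They commute with $t$. Define
\[
\Phi=\Phi_\N=|\N|^{-1/2}\sum_\kappa\rho(\kappa)\,[\theta,\rho(t)\E].
\]
This is a holomorphic form of weight $2\bk$ and trivial central character, fixed by $K_0(\N)$. By Fact \ref{factRC},
\begin{equation}\label{product}
A_\Phi(\alpha,h)=|\N|^{-1/2}\sum_\xi P(\alpha-\xi,\xi)\sum_\kappa A_\theta(\alpha-\xi,h\kappa)\,A_\E(\xi,h\kappa t).
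\end{equation}
The constant terms of $\E$ that occur here depend on $\N$ only through a sign:
\begin{equation}\label{constant}
|\N|^{-1/2}A_\E(0,a(y)\kappa t)=|y|^{1/2}\bigl(\delta_{\kappa,1}+\eta(\N)\eta(y)f'(\kappa)\bigr)\qquad(y\in\A_f^\times).
\end{equation}

\begin{lemma}\label{lemnew}
The form $\Phi$ is new.
\end{lemma}

\begin{proof}
Let $\p\mid\N$. Since $\p$ is inert, the Hecke eigenvalues $\lambda_\Omega(\p)$ of $\theta$ and $1+\eta(\p)$ of $\E$ vanish. By \eqref{hecke}, the group $K_\p$ fixes $\theta$ and averages $\rho(t)\E$ to zero, while $t_\p K_\p t_\p^{-1}$ fixes $\rho(t)\E$ and averages $\theta$ to zero.
\end{proof}

\subsection{The spectral expansion}

\begin{lemma}\label{lemRS}
For $\pi\in\F(\N,2\bk)$,
\[
\frac{(\Phi,\phi_\pi)}{(\phi_\pi,\phi_\pi)}=\frac{1}{2|\Delta_F|^{3/2}L^S(1,\eta)}\cdot\frac{2^n}{|\N|}\binom{2\bk-2}{\bk+\bmm-1}\frac{L(1/2,\pi\times\sigma_\Omega)}{L(1,\pi,Ad)}.
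\]
\end{lemma}

\begin{proof}
Replace $\E$ by $\E_s$. For $\Re s$ large, $(\Phi,\phi_\pi)$ unfolds to
\[
|\N|^{-1/2}[K:K_0(\D)]\int_{\A^\times}\int_K\bigl([W_\theta,\rho(t)f_s]\,\overline{W_{\phi_\pi}}\bigr)(a(y)k)\,dk\,\frac{d^\times y}{|y|}.
\]
At the primes dividing $\D$ the integrand, as a function of $k$, is constant on $K_0(\D)$ and zero elsewhere. This cancels the index. For $\p\mid\N$, $q=q_\p$ and $k\in K_\p$, evaluation on the two Bruhat cells gives
\[
f_s(kt_\p)=-q^{-s}+(q^s+q^{-s})\mathbf 1_{K_0(\p)}(k).
\]
The first term contributes nothing, because $K_\p$ fixes $\theta$ and averages $\phi_\pi$ to zero. The integral is therefore
\[
|\N|^{-1/2}J(s)\prod_{\p\mid\N}\frac{q_\p^s+q_\p^{-s}}{q_\p+1}\sum_\fa\frac{\lambda_\pi(\fa)\lambda_\Omega(\fa)}{|\fa|^s},
\]
where
\[
J(s)=\int_{y\gg0}[e(z),y^{s-1/2}]\big|_{z=iy}\ e(iy)\,y^{2\bk-1}d^\times y.
\]
The bracket is a combination of the functions $e(z)y^{s-1/2-j}$ with $0\le j_v\le r_v$, with coefficients polynomial in $s$. Hence $J$ is holomorphic for $\Re s>0$. At $s=1/2$ the bracket is $[e(z),1]=e(z)$, and so \eqref{dirichlet} gives
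\[
(\Phi,\phi_\pi)=\frac{L_{fin}(1/2,\pi\times\sigma_\Omega)}{|\N|\,L_{fin}^{\N\D}(1,\eta)}\prod_{v\mid\infty}\frac{\Gamma(2k_v-1)}{(4\pi)^{2k_v-1}}.
\]
Here $L_{fin}^{\N\D}(1,\eta)=\pi^nL^S(1,\eta)\prod_{\p\mid\N}(1+q_\p^{-1})$. Divide by \eqref{norm} and apply \eqref{gamma}.
\end{proof}

Put $z_\N=2^{-n}\zeta_F(-1)\prod_{\p\mid\N}(1-q_\p)$, which is nonzero.

\begin{proposition}\label{propspec}
There are constants $b_\chi$, for $\chi\in X$, such that for all admissible $\N$ and all $\fa$ prime to $\N$,
\[
\lambda_\Phi(\fa)=\frac{M_\N(\fa)}{2|\Delta_F|^{3/2}L^S(1,\eta)}+\frac1{z_\N}\sum_{\chi\in X}\bigl(c_0+\eta(\N)b_\chi\bigr)\lambda_\chi(\fa).
\]
\end{proposition}

\begin{proof}
When $\alpha=0$, only $\xi=0$ occurs in \eqref{product}. Thus, by \eqref{constant},
\[
A_\Phi(0,a(y))=P(0,0)|y|^{1/2}\Bigl(A_\theta(0,a(y))+\eta(\N)\eta(y)\sum_\kappa A_\theta(0,a(y)\kappa)f'(\kappa)\Bigr).
\]
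This vanishes unless all $r_v=0$ and $\Omega=\chi\circ N_{E/F}$, in which case all $k_v=1$. By Fact \ref{facttheta}(a) it is then a combination of $|y|\chi(y)$ and $|y|\chi\eta(y)$. It is invariant under $\hat\cO^\times$, so only unramified characters occur. In every case, therefore,
\[
A_\Phi(0,a(y))=|y|\sum_{\chi\in X}\bigl(c_0+\eta(\N)b_\chi\bigr)\chi(y),
\]
with $b_\chi$ independent of $\N$.

For $\chi\in X$ put $\cG_\chi=(\chi\circ\det)\cdot\prod_{\p\mid\N}(1-\rho(t_\p))\cG$. This form is holomorphic and orthogonal to cusp forms. It is new, since the scalar in \eqref{hecke} is $1$ for $\cG$. Its constant term at $a(y)$ is $z_\N|y|\chi(y)$, and its coefficient at $\fa$ is $\lambda_\chi(\fa)$. Hence
\[
\Psi=\Phi-z_\N^{-1}\sum_{\chi\in X}\bigl(c_0+\eta(\N)b_\chi\bigr)\cG_\chi
\]
is new and satisfies $A_\Psi(0,a(y))=0$ for all $y$.

Now $k\mapsto A_\Psi(0,a(y)k)$ is a function on $(U(\A_f)\cap K)\bs K/K_0(\N)$, which is a product of two-point sets indexed by the $\p\mid\N$. It has weighted mean zero in each variable and vanishes at $1$, so it vanishes identically. Thus $\Psi$ is a new cusp form, and $(\Psi,\phi_\pi)=(\Phi,\phi_\pi)$. Expand $\Psi$ in the basis $\{\phi_\pi\}$ using Lemma \ref{lemRS}, and take the coefficient at $\fa$.
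\end{proof}

\section{Geometric side}\label{geometric}

Let $\N$ be admissible, and let $y\in\A_f^\times$ generate an integral ideal $\fa$ prime to $\N$. Take $\alpha=1$ and $h=a(y)$ in \eqref{product}, and separate the term $\xi=0$. Since $P(1,0)=1$, formula \eqref{constant} gives
\begin{equation}\label{geom}
\lambda_\Phi(\fa)=|\fa|^{-1/2}\lambda_\Omega(\fa)+\eta(\N)\,b(\fa)+R_\N(\fa).
\end{equation}
Here $b(\fa)=\eta(y)\sum_\kappa A_\theta(1,a(y)\kappa)f'(\kappa)$ is independent of $\N$, and
\begin{equation}\label{remainder}
R_\N(\fa)=\frac{|\fa|^{1/2}}{|\N|^{1/2}}\sum_{\xi}P(1-\xi,\xi)\sum_\kappa A_\theta(1-\xi,a(y)\kappa)\,A_\E(\xi,a(y)\kappa t),
\end{equation}
the sum being over $\xi\in F$ with $0<\xi_v\le1$ for all $v\mid\infty$.

\subsection{The nonconstant terms}

Let $\beta=\prod_{v\mid\infty}(-1)^{k_v-1}$ if $\N=\cO$ and $\Omega^2=1$, and let $\beta=0$ otherwise.

\begin{lemma}\label{lemgap}
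Only $\xi\in\N(\fa\D)^{-1}$ contribute to \eqref{remainder}. If $|\N|\ge|\fa\D|$, then $R_\N(\fa)=2\beta$.
\end{lemma}

\begin{proof}
The principal congruence subgroup of level $\D$ is normal in $K$ and fixes $\E$. With $h=a(y)t\kappa$, it contains $h^{-1}u(x)h$ for every $x\in\fa\D\N^{-1}\fd_F^{-1}\hat\cO$. So $A_\E(\xi,h)\ne0$ forces $\psi(\xi x)=1$ for all these $x$, which is the first claim.

If $|\N|\ge|\fa\D|$, a contributing $\xi$ satisfies
\[
1\ge N_{F/\Q}(\xi)\ge|\N|/|\fa\D|\ge1.
\]
Hence $\xi=1$ and $\N=\fa\D$. As $\N$ is prime to $\fa\D$, the sum is empty unless $\N=\fa=\D=\cO$.

In that case it equals $P(0,1)A_\theta(0,1)A_\E(1,1)$, which vanishes unless $\Omega^2=1$. If $\Omega^2=1$, then $P(0,1)=\beta$. Also $A_\theta(0,1)=2c_0$, because $\D=\cO$ makes both $\chi$ and $\chi\eta$ unramified. Finally, $\E$ and the theta series $\theta_{\mathbf 1}$ of the trivial character are proportional, both being Eisenstein series of weight one and level one attached to $(1,\eta)$. Comparing the multiples of $|y|^{1/2}$ in their constant terms gives $\theta_{\mathbf 1}=c_0\E$. So $A_\E(1,1)=1/c_0$.
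\end{proof}

\subsection{The constant terms}

\begin{lemma}\label{lemsign}
We have $(-1)^nb(\fa)=|\fa|^{-1/2}\lambda_\Omega(\fa)$ for every integral ideal $\fa$, and $(-1)^nb_\chi=c_0$ for every $\chi\in X$.
\end{lemma}

\begin{proof}
Fix $\fa$. There are infinitely many inert primes, hence infinitely many admissible levels $\N'$ prime to $\fa$ with $|\N'|>|\fa\D|$ and $\eta(\N')=-(-1)^n$. For these, every central value vanishes by Fact \ref{factRS}, so $M_{\N'}(\fa)=0$. Also $R_{\N'}(\fa)=0$ by Lemma \ref{lemgap}. Proposition \ref{propspec} and \eqref{geom} now give
\[
|\fa|^{-1/2}\lambda_\Omega(\fa)-(-1)^nb(\fa)=\frac1{z_{\N'}}\sum_{\chi\in X}\bigl(c_0-(-1)^nb_\chi\bigr)\lambda_\chi(\fa).
\]
Only $z_{\N'}$ depends on $\N'$, and it is unbounded. So the left side and the sum both vanish. This holds for every $\fa$, and distinct characters are linearly independent.
\end{proof}

\section{Main results}\label{main}

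From now on $\N$ is admissible and $\eta(\N)=(-1)^n$, as in the introduction.

\subsection{Average $L$-values}

Inserting Lemma \ref{lemsign} into Proposition \ref{propspec} and \eqref{geom}, and applying Lemma \ref{lemgap}, we obtain the following.

\begin{theorem}\label{thmexact}
For every integral ideal $\fa$ prime to $\N$,
\[
M_\N(\fa)=4|\Delta_F|^{3/2}L^{S}(1,\eta)\Bigl(\frac{\lambda_\Omega(\fa)}{|\fa|^{1/2}}-\frac{c_0}{z_\N}\sum_{\chi\in X}\lambda_\chi(\fa)+\frac12R_\N(\fa)\Bigr).
\]
If $|\N|\ge d_{E/F}\,c(\Omega)|\fa|$, then $\frac12R_\N(\fa)=\beta$.
\end{theorem}

Theorem \ref{thmintro} follows by taking $\fa=\cO$, since under its hypotheses $X=\emptyset$ and $\beta=0$.

It remains to put the general formula in the notation of \cite{FW}. Let $\p\nmid\N$, and let $f_\p$ belong to the spherical Hecke algebra of $\PGL(2,F_\p)$. It acts on the spherical vector of the unramified representation $\pi_x$ with normalized Hecke eigenvalue $x$ by a polynomial $\hat f_\p(x)$. The ideal $\mathfrak I(f_\p)$ of \cite{FW} is $\p^{\deg\hat f_\p}$. Their constant $C$ and their measure on $[-2,2]$ are
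\begin{align*}
C(\bk,\Omega,f_\p)&=\sum_{\chi\in X}\hat f_\p\bigl(\chi(\p)(q_\p^{1/2}+q_\p^{-1/2})\bigr),\\
\mu_{\p,E,\Omega}&=L(1/2,\pi_x\times\sigma_{\Omega,\p})\frac{\sqrt{4-x^2}}{2\pi}\,dx.
\end{align*}

\begin{theorem}\label{thmfull}
If $|\N|\ge d_{E/F}\,c(\Omega)|\mathfrak I(f_\p)|$, then
\begin{align*}
&\frac{2^{n}}{|\N|}\binom{2\bk-2}{\bk+\bmm-1}\sum_{\pi\in\F(\N,2\bk)}\frac{L(1/2,\pi_E\otimes\Omega)}{L(1,\pi,Ad)}\hat f_\p(\lambda_\pi(\p))\\
&\quad=4|\Delta_F|^{3/2}L^{S\cup\{\p\}}(1,\eta)\,(1+\beta)\int_{-2}^2\hat f_\p\,\mu_{\p,E,\Omega}\\
&\qquad-4C(\bk,\Omega,f_\p)L^{S}(1,\eta)^2\frac{\sqrt{c(\Omega)|\Delta_E|}}{L(2,1_F)\sqrt{|\Delta_F|}}\prod_{v\mid\N}\frac1{q_v-1}\prod_{v\mid\infty}\frac{2\pi}{2k_v-1}.
\end{align*}
\end{theorem}

\begin{proof}
By linearity we may take for $\hat f_\p$ the Chebyshev polynomial $U_j$, defined by $U_j(2\cos\vartheta)=\sin((j+1)\vartheta)/\sin\vartheta$, with $|\N|\ge|\p^j\D|$. The left side is then $M_\N(\p^j)$, and $C(\bk,\Omega,f_\p)=\sum_{\chi\in X}\lambda_\chi(\p^j)$.

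The local identity underlying \eqref{dirichlet} is
\[
L^{S\cup\{\p\}}(1,\eta)\,L(1/2,\pi_x\times\sigma_{\Omega,\p})=L^S(1,\eta)\sum_{i\ge0}U_i(x)\lambda_\Omega(\p^i)q_\p^{-i/2},
\]
and the $U_i$ are orthonormal for $(2\pi)^{-1}\sqrt{4-x^2}\,dx$. Since $\beta\neq0$ forces $j=0$, the first term on the right is $4|\Delta_F|^{3/2}L^S(1,\eta)(\lambda_\Omega(\p^j)q_\p^{-j/2}+\beta)$.

The functional equations of $L(s,\eta)$ and $\zeta_F$ give
\begin{equation}\label{eis}
\frac{c_0}{z_\N}=\frac{(2\pi)^n\sqrt{d_{E/F}}\,L(1,\eta)}{|\Delta_F|\,L(2,1_F)}\prod_{v\mid\N}\frac1{q_v-1}.
\end{equation}
If $X\ne\emptyset$, then $\Omega$ is unramified and all $k_v=1$. As $|\Delta_E|=|\Delta_F|^2d_{E/F}$, the second term on the right is the remaining term of Theorem \ref{thmexact}.
\end{proof}

This completes the proof of the main theorem of \cite{FW}. Their equidistribution result \cite[Theorem 1.2]{FW} is deduced from it there.

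\subsection{Subconvexity}

For smaller levels we estimate \eqref{remainder} by the Cauchy--Schwarz inequality in $\kappa$.

\begin{lemma}\label{lemlocal}
Let $W$ lie in the Whittaker model of an irreducible tempered representation $\tau$ of $G(F_\p)$, with invariant norm $\|W\|^2=\int|W(a(y))|^2d^\times y$. If $y$ has valuation $j$ and $q=q_\p$, then
\[
|y|^{-1}\int_{K_\p}|W(a(y)k)|^2dk\le\|W\|^2\cdot\begin{cases}q^{j}&\text{if }j<0,\\(j+1)^2&\text{if }j\ge0.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the average of $\tau(u(x))$ over $x\in\p^{-j}\fd_F^{-1}\cO_\p$. In the Kirillov model $\Pi$ cuts a function off to the elements of valuation at least $j$. Our integral depends only on $j$, so it is at most $\int_{K_\p}\|\Pi\tau(k)W\|^2dk\le\|W\|^2$. This settles $j<0$.

The last integral equals $\langle\tau(\mu)W,W\rangle$, where $\mu$ is the distribution of $k^{-1}u(x)k$ for uniform $k$ and $x$. Herz's majorization principle \cite{Her} says that $\|\tau(\mu)\|\le\|\tau_0(\mu)\|$ for tempered $\tau$ and any probability measure $\mu$, where $\tau_0$ is unitarily induced from the trivial character of $B(F_\p)$. The operator $\tau_0(\mu)$ is self-adjoint, preserves positivity and commutes with $K_\p$. So the positive spherical vector is an eigenvector, and by Schur's test its eigenvalue is the norm. The spherical function of $\tau_0$ is at most $(2i+1)q^{-i}$ at $u(x)$, when $x\fd_F$ has denominator $\p^i$. For $j\ge0$ the norm is therefore at most $\sum_{i=0}^jq^{i-j}(2i+1)q^{-i}=(j+1)^2q^{-j}$.
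\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsub}]
For $\N=\cO$ the claim is the convexity bound, so let $\N\ne\cO$. Take $\fa=\cO$ in \eqref{remainder}. By Lemma \ref{lemgap}, $\xi=1$ does not occur. Fix a contributing $\xi$, and let $\fb\mid\D$ be the common denominator of $\xi\N^{-1}$ and $1-\xi$. Both numerators have norm at most $D=|\D|$. Put $I=[K:K_0(\D)]\ll D^{1+\eps}$.

Write $A_\theta(1,h)=\prod_\p W_\p(h_\p)$ with $W_\p(1)=1$. For $\p\mid\D$ we have $|\lambda_\Omega(\p^j)|\le1$, so $\|W_\p\|^2\le2$. With $\alpha=1-\xi$, left invariance under $a(\alpha)$, the inequalities $0<\alpha_v<1$ and the product formula give
\[
|A_\theta(\alpha,\kappa)|^2\le\prod_\p|\alpha|_\p^{-1}|W_\p(a(\alpha)\kappa_\p)|^2.
\]
We use Lemma \ref{lemlocal} at $\p\mid\D$ and $|\lambda_\Omega(\p^j)|\le j+1$ elsewhere. By the divisor bound,
\[
\sum_\kappa|A_\theta(1-\xi,\kappa)|^2\ll I\,D^\eps|\fb|^{-1}.
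\]

Likewise $A_\E(1,h)=C_1L^S(1,\eta)^{-1}\prod_\p W'_\p(h_\p)$ with $C_1\ll_F1$, by the usual factorization of the Whittaker function of an Eisenstein series \cite[\S3.7]{Bum}. For $\p\nmid\D$, $W'_\p$ is the spherical vector with $W'_\p(1)=1$. For $\p\mid\D$ it is the Jacquet integral of $f_{1/2,\p}$. Then $\eta_\p(y)|y|^{-1/2}W'_\p(a(y))$ is the Fourier transform of $x\mapsto f_{1/2,\p}(\smx0{-1}10u(x))$, so Parseval's identity gives
\[
\|W'_\p\|^2\ll_F\int_{K_\p}|f_{1/2,\p}(k)|^2dk=[K_\p:K_0(\D)_\p]^{-1}.
\]
The same argument, with $a(\xi)t$ in place of $a(\alpha)$, yields
\[
|\N|^{-1}\sum_\kappa|A_\E(\xi,\kappa t)|^2\ll L^S(1,\eta)^{-2}D^\eps|\fb|^{-1}.
\]
Since $P(1-\xi,\xi)\ll_{\bk}1$, the contribution of $\xi$ to $L^S(1,\eta)R_\N(\cO)$ is $\ll D^{1/2+\eps}|\fb|^{-1}$.

There are at most $2^n|\fb|/|\N|$ elements of $\N\fb^{-1}$ in the cube $(0,1)^n$. Indeed, there are none unless $|\fb|\ge|\N|$, and a half-open cube of volume $|\N|/|\fb|$ contains at most one, as one sees by taking the norm of a difference. Summing over $\xi$ and then over $\fb\mid\D$, we get $L^S(1,\eta)R_\N(\cO)\ll D^{1/2+\eps}/|\N|$.

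The number \eqref{eis} is positive and $L^S(1,\eta)\ll D^\eps$. So Theorem \ref{thmexact} gives the upper bound
\[
\sum_{\pi\in\F(\N,2\bk)}\frac{L(1/2,\pi\times\sigma_\Omega)}{L(1,\pi,Ad)}\ll D^\eps(|\N|+D^{1/2}).
\]
We conclude as in \cite{FW}: each term is nonnegative \cite{JC}, and $L(1,\pi,Ad)\ll|\N|^\eps$ by the Ramanujan bound \cite{Bla} and the standard estimate at $s=1$ \cite[Chapter 5]{IK}.
\end{proof}

\begin{thebibliography}{DDP11}

\bibitem[Bla06]{Bla}
D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, Noncommutative geometry and number theory, Aspects Math. E37, Vieweg, 2006, 35--56.

\bibitem[Bum97]{Bum}
D.~Bump, \emph{Automorphic forms and representations}, Cambridge University Press, 1997.

\bibitem[DDP11]{DDP}
S.~Dasgupta, H.~Darmon and R.~Pollack, \emph{Hilbert modular forms and the Gross--Stark conjecture}, Ann. of Math. \textbf{174} (2011), 439--484.

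\bibitem[FW09]{FW}
B.~Feigon and D.~Whitehouse, \emph{Averages of central $L$-values of Hilbert modular forms with an application to subconvexity}, Duke Math. J. \textbf{149} (2009), 347--410; arXiv:0810.4726.

\bibitem[GJ79]{GJ}
S.~Gelbart and H.~Jacquet, \emph{Forms of $\GL(2)$ from the analytic point of view}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, 1979, 213--251.

\bibitem[GoZ99]{GoZ}
D.~Goldfeld and S.~Zhang, \emph{The holomorphic kernel of the Rankin--Selberg convolution}, Asian J. Math. \textbf{3} (1999), 729--747.

\bibitem[Gro87]{Gro}
B.~Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. \textbf{7}, 1987, 115--187.

\bibitem[GZ86]{GZ}
B.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem[Hat90]{Hat}
R.~Hatcher, \emph{Heights and $L$-series}, Canad. J. Math. \textbf{42} (1990), 533--560.

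\bibitem[Her70]{Her}
C.~Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 491--493.

\bibitem[HT14]{HT}
R.~Holowinsky and N.~Templier, \emph{First moment of Rankin--Selberg central $L$-values and subconvexity in the level aspect}, Ramanujan J. \textbf{33} (2014), 131--155; arXiv:1207.3421.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[Jac72]{Jac}
H.~Jacquet, \emph{Automorphic forms on $\GL(2)$, Part II}, Lecture Notes in Math. \textbf{278}, Springer, 1972.

\bibitem[JC01]{JC}
H.~Jacquet and N.~Chen, \emph{Positivity of quadratic base change $L$-functions}, Bull. Soc. Math. France \textbf{129} (2001), 33--90.

\bibitem[JL70]{JL}
H.~Jacquet and R.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

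\bibitem[MR12]{MR}
P.~Michel and D.~Ramakrishnan, \emph{Consequences of the Gross--Zagier formulae: stability of average $L$-values, subconvexity, and non-vanishing mod $p$}, Number theory, analysis and geometry, Springer, 2012; arXiv:0709.4668.

\bibitem[MW09]{MW}
K.~Martin and D.~Whitehouse, \emph{Central $L$-values and toric periods for $\GL(2)$}, Int. Math. Res. Not. (2009), 141--191.

\bibitem[Nel13]{Nel}
P.~Nelson, \emph{Stable averages of central values of Rankin--Selberg $L$-functions: some new variants}, J. Number Theory \textbf{133} (2013), 2588--2615; arXiv:1202.6313.

\bibitem[Shi78]{Shi}
G.~Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. \textbf{45} (1978), 637--679.

\bibitem[Tat79]{Tat}
J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, 1979, 3--26.

\bibitem[Wal85]{Wal}
J.-L.~Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

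\bibitem[Zag77]{Zag77}
D.~Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Lecture Notes in Math. \textbf{627}, Springer, 1977, 105--169.

\bibitem[Zag08]{Zag08}
D.~Zagier, \emph{Elliptic modular forms and their applications}, The 1-2-3 of modular forms, Springer, 2008, 1--103.

\bibitem[Zha01]{Zha}
S.~Zhang, \emph{Gross--Zagier formula for $\GL_2$}, Asian J. Math. \textbf{5} (2001), 183--290.

\end{thebibliography}

\end{document}
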